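\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\qbinom}[2]{\genfrac[]{0pt}0{#1}{#2}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bn}{\mathbf N}
\newcommand{\bz}{\mathbf Z}
\newcommand{\boa}{\mathbf a}
\newcommand{\bob}{\mathbf b}
\newcommand{\boe}{\mathbf e}
\newcommand{\bon}{\mathbf n}
\newcommand{\bov}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\chgr}{\operatorname{ch}_{\mathrm{gr}}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1.}~}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

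\title{Demazure Flags of Tensor Products\\ and Fermionic Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a tensor product of fusion products $V(\xi^1),\dots,V(\xi^n)$ for the current algebra of $\mathfrak{sl}_2$ has a Demazure flag of level $m$ exactly when $m$ is at least the sum of the largest parts of the partitions $\xi^i$. In particular, the tensor product of Demazure modules of levels $\ell$ and $\ell'$ has a flag of level $\ell+\ell'$, as conjectured by Blanton. The proof yields an explicit filtration of the tensor product by fusion products. We then give a closed formula, with positive terms, for the graded multiplicities in a Demazure flag of $V(\xi)$, valid for every partition and every level at which a flag exists. An unrestricted version of the formula gives the change of basis between the Demazure characters of any two levels. Finally, we show that the analogue of Blanton's conjecture fails for every simple Lie algebra of rank at least two and every pair of levels.
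\end{abstract}

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra and $\mathfrak g[t]$ its current algebra. The level $\ell$ integrable highest weight representations of the corresponding affine algebra contain finite-dimensional $\mathfrak g[t]$-submodules $D(\ell,\lambda)$, one for each dominant integral weight $\lambda$ of $\mathfrak g$. These are the $\mathfrak g$-stable Demazure modules, and a filtration whose quotients are of this form is called a Demazure flag of level $\ell$. For simply-laced $\mathfrak g$, the work of Joseph \cite{Jo} and Naoi \cite{N1} shows that a Demazure module has a flag of every higher level. Kato \cite{Ka} has given another proof, which extends to twisted affine algebras.

For $\mathfrak{sl}_2$, Chari, Schneider, Shereen and Wand \cite[Theorem~3.3]{CSSW} treated a larger family, the fusion products $V(\xi)$ indexed by partitions. They proved that $V(\xi)$ has a flag of level $m$ if and only if $m\ge\xi_1$. They also computed the graded multiplicities for $\xi=1^s$ and $m=2$, and inverted the resulting matrix. Later work has gone in two directions.

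The first concerns tensor products. It was conjectured in Blanton's thesis \cite{Bl} that the tensor product of Demazure modules for $\mathfrak{sl}_2[t]$ of levels $\ell$ and $\ell'$ has a flag of level $\ell+\ell'$ (we take the statement from \cite{SK}). Setia and Khandai \cite{SK} proved this when one factor has level one and the other has level one or is irreducible. The analogous question for $\mathfrak{sl}_{n+1}$ was taken up in \cite{SRK}, with a positive answer in some cases.

The second concerns multiplicities. Closed formulae for $\xi=1^s$ and $m=3$ are in \cite{BCSV}. Biswal and Kus \cite{BK} gave a formula in terms of Dyck paths for hook partitions, and reduced the general case to this one by an alternating sum. For highest weights smaller than the level, the multiplicities are level-restricted Kostka polynomials \cite{Ka}, for which a fermionic formula is known \cite{SS}. For arbitrary $\xi$ and arbitrary highest weight, Biswal \cite{Bi} expressed the numerical multiplicities through quotients of Chebyshev polynomials (see also \cite{BOZ}). That paper asks for a positive combinatorial model in general and for a graded version of the quotient formula.

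Theorem~\ref{main} below extends all three parts of \cite[Theorem~3.3]{CSSW}. Its first part determines the levels at which an arbitrary tensor product of modules $V(\xi)$ has a flag, and so proves Blanton's conjecture. Its second and third parts give the graded multiplicities, and the change of basis, for every partition, level and highest weight. Theorem~\ref{rank} shows that $\mathfrak{sl}_2$ is the only simple Lie algebra for which the statement of the conjecture holds.

Section~\ref{s2} fixes notation and states the results that we quote. Section~\ref{s3} contains the main theorem and the proof of its first part. This rests on a short exact sequence which comes from the diagonal in $\mathbb P^1\times\mathbb P^1$. In Section~\ref{s4} we compute the multiplicities by means of $q$-difference operators. Section~\ref{s5} deals with higher rank.

\section{Demazure modules and the modules $V(\xi)$}\label{s2}

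Our notation is that of \cite{CSSW}. Algebras other than $\mathfrak{sl}_2$ will be needed only in Section~\ref{s5}.

\sub{2.1}We write $\bz_+$ and $\bn$ for the non-negative and the positive integers. Fix a Cartan subalgebra $\mathfrak h$ of $\mathfrak g$, with positive roots $R^+$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and dominant integral weights $P^+$. Long roots have square length two, and $d_\alpha=2/(\alpha,\alpha)$. Let $x_\alpha^\pm$ be Chevalley root vectors and $h_\alpha$ the coroot, so that $\lambda(h_\alpha)=d_\alpha(\lambda,\alpha)$.

All modules for $\mathfrak g[t]=\mathfrak g\otimes\bc[t]$ are finite-dimensional and $\bz$-graded, with $t$ of degree one. All submodules and morphisms respect the grading. The subspace of $V$ of grade $r$ and weight $\mu$ is $V[r]_\mu$, the functor $\tau_s$ raises grades by $s$, and $\chgr V=\sum_{r,\mu}\dim V[r]_\mu\, q^re(\mu)$.

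\sub{2.2}For $\ell\in\bn$ and $\lambda\in P^+$, the module $D(\ell,\lambda)$ has a generator $w_\lambda$ of grade zero and defining relations
\begin{gather}
(x_\alpha^+\otimes t^p)w_\lambda=0,\qquad (h\otimes t^p)w_\lambda=\delta_{p,0}\lambda(h)w_\lambda,\nonumber\\
(x_\alpha^-\otimes t^p)^{r+1}w_\lambda=0,\qquad r\ge\max\{0,\lambda(h_\alpha)-d_\alpha\ell p\},\label{dem}
\end{gather}
where $\alpha\in R^+$, $h\in\mathfrak h$ and $p\in\bz_+$. The realization of $D(\ell,\lambda)$ inside an integrable module (see \cite{FoL,N1} and \cite[Section~2.5]{CSSW}) shows that
\begin{gather}\label{tight}
(x_\alpha^-\otimes t^p)^{r+1}w_\lambda\ne0,\qquad 0\le r<\lambda(h_\alpha)-d_\alpha\ell p.
\end{gather}

A {\em Demazure flag of level} $\ell$ of $V$ is a filtration by submodules with quotients of the form $\tau_sD(\ell,\mu)$. By triangularity, the characters $\chgr D(\ell,\mu)$, $\mu\in P^+$, are a basis of the $\bz[q,q^{-1}]$-span of all graded characters. If $V$ has such a flag, the coefficient of $\chgr D(\ell,\mu)$ in $\chgr V$ is the graded multiplicity $[V:D(\ell,\mu)]_q$. Its coefficient of $q^s$ counts the quotients isomorphic to $\tau_sD(\ell,\mu)$.

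\sub{2.3}Let $\mathfrak g=\mathfrak{sl}_2$, with standard basis $x,y,h$ and fundamental weight $\omega$. For a partition $\xi=(\xi_1\ge\xi_2\ge\cdots)$ we put $|\xi|=\sum_i\xi_i$, and $\xi_1=0$ if $\xi$ is empty. The partition obtained by inserting a part $k\in\bz_+$ is denoted $\xi\cup k$; thus $\xi\cup0=\xi$. The module $V(\xi)$ of \cite{CV} has a generator $v_\xi$ of grade zero and defining relations
\begin{gather}
(x\otimes t^p)v_\xi=0,\qquad (h\otimes t^p)v_\xi=\delta_{p,0}|\xi|v_\xi,\qquad p\in\bz_+,\label{hw}\\
(y\otimes1)^{|\xi|+1}v_\xi=0,\qquad (x\otimes t)^s(y\otimes 1)^{r+s}v_\xi=0.\label{cv}
\end{gather}
The last relation is imposed for those $r,s\in\bn$ such that $r+s>rk+\sum_{i>k}\xi_i$ for some $k\in\bn$. This module is the fusion product \cite{FL} of the irreducible modules of dimensions $\xi_i+1$. We shall use the following results. Parts (i)--(iii) are Theorem~5, Theorem~2 and Proposition~2.7 of \cite{CV}, and part (iv) is from \cite[Theorem~3.3]{CSSW}.

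\begin{Theorem}\label{known}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\dim V(\xi)=\prod_i(\xi_i+1)$.
\item[$(ii)$] If $r=ms+r_0$ with $s\in\bz_+$ and $0\le r_0<m$, then $D(m,r\omega)\cong V(m^s\cup r_0)$.
\item[$(iii)$] $(y\otimes t)^{|\xi|-\xi_1+1}v_\xi=0$.
\item[$(iv)$] If $m\in\bn$ and $m\ge\xi_1$, then $V(\xi)$ has a Demazure flag of level $m$.
\end{enumerate}
\end{Theorem}

\sub{2.4}It is convenient to write the relations \eqref{cv} in terms of a generating series. Set
\[
y(w)=\sum_{p\ge0}(y\otimes t^p)w^p,\qquad \gamma_r(\xi)=\sum_i\min(r,\xi_i).
\]
Below, $\deg$ is the degree in $w$, and $\deg0=-\infty$.

\begin{Lemma}\label{rel}
Let $v$ be a vector of grade zero in a module $M$, and suppose that $v$ satisfies \eqref{hw}. Then $\deg y(w)^rv\le|\xi|-r$ for all $r\in\bn$. There is a morphism $V(\xi)\to M$ with $v_\xi\mapsto v$ if and only if
\[
\deg y(w)^rv\le\gamma_r(\xi)-r\qquad\text{for all } r\in\bn.
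\]
\end{Lemma}

\begin{proof}
By Garland's identity (see \cite[Section~2]{CV}), the vector $(x\otimes t)^s(y\otimes1)^{r+s}v$ is a non-zero multiple of the coefficient of $w^s$ in $y(w)^rv$. Since $M$ is finite-dimensional, $(y\otimes1)^{|\xi|+1}v=0$, and the first statement follows. In particular, the last relation in \eqref{cv} holds automatically for $k=0$. It is also automatic for $s=0$, since $r>\gamma_r(\xi)$ forces $r>|\xi|$. The second statement now follows because the minimum of $rk+\sum_{i>k}\xi_i$ over $k\in\bz_+$ is $\gamma_r(\xi)$.
\end{proof}

\section{Tensor products and Demazure flags}\label{s3}

In this section and the next, $\mathfrak g=\mathfrak{sl}_2$.

\sub{3.1}For $p\in\bz$ and $n\in\bz_+$ set
\[
\qbinom{p+n}{n}_q=\prod_{i=1}^n\frac{1-q^{p+i}}{1-q^i}\in\bz[q,q^{-1}].
\]
This is the usual Gaussian binomial coefficient if $p\ge0$, and it vanishes if $-n\le p\le-1$. A coefficient with lower entry $-1$ is understood to be zero.

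Given $m\in\bn$ and $r\in\bz_+$, write $r=ms+r_0$ with $0\le r_0<m$, and put
\[
\beta_k=(s+1)\min(k,m)-\min(k,m-1-r_0),\qquad k\in\bn.
\]
For a partition $\xi$ and a finitely supported sequence $\bon=(n_k)_{k\ge1}$ in $\bz_+$, define
\begin{gather*}
|\bon|=\sum_kkn_k,\qquad c(\bon)=\sum_{k,l}\min(k,l)n_kn_l+\sum_k\beta_kn_k,\\
p_k=\gamma_k(\xi)-2\sum_l\min(k,l)n_l-\beta_k.
\end{gather*}
We can now state our main theorem.

\begin{Theorem}\label{main}
Let $m\in\bn$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] For partitions $\xi^1,\dots,\xi^n$, the module $V(\xi^1)\otimes\cdots\otimes V(\xi^n)$ has a Demazure flag of level $m$ if and only if $m\ge\xi^1_1+\cdots+\xi^n_1$. In particular, $D(\ell,a\omega)\otimes D(\ell',b\omega)$ has a Demazure flag of level $\ell+\ell'$ for all $\ell,\ell'\in\bn$ and $a,b\in\bz_+$.
\item[$(ii)$] If $m\ge\xi_1$, then for all $r\in\bz_+$,
\[
[V(\xi):D(m,r\omega)]_q=\sum_{\bon}q^{c(\bon)}\prod_{k=1}^{m-1}\qbinom{p_k+n_k}{n_k}_q.
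\]
The sum is over $\bon=(n_1,\dots,n_{m-1})\in\bz_+^{m-1}$ such that $2|\bon|=|\xi|-r$ and $p_1,\dots,p_{m-1}\ge0$.
\item[$(iii)$] For every partition $\xi$, with no condition on $\xi_1$,
\[
\chgr V(\xi)=\sum_{r\ge0}\Bigg(\sum_{2|\bon|=|\xi|-r}q^{c(\bon)}\prod_{k\ge1}\qbinom{p_k+n_k}{n_k}_q\Bigg)\chgr D(m,r\omega),
\]
where the $p_k$ are now allowed to be negative.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $m=2$ and $\xi=1^a$, the sum in (ii) has the single term $q^{n_1\lceil a/2\rceil}\qbinom{\lfloor a/2\rfloor}{n_1}_q$, where $r=a-2n_1$. This is \cite[Theorem~3.3(ii)]{CSSW}. The case $m=1$, $\xi_1\le2$ of (iii) is \cite[Theorem~3.3(iii)]{CSSW}. In general, taking $\xi=\ell^a\cup b$ with $b<\ell$ in (iii) expands a Demazure character of level $\ell$ in those of level $m$, whichever level is larger.

As an example, take $\xi=1^8$, $m=3$ and $r=2$. The sum in (ii) runs over $\bon=(3,0)$ and $\bon=(1,1)$, and equals $(q^{12}+q^8)(1+q+q^2+q^3)$. This agrees with the computation in \cite[Section~4.5]{CSSW}.
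\end{Remark}

\begin{Remark}
For $p_k\ge0$, the polynomial $q^{\beta_kn_k}\qbinom{p_k+n_k}{n_k}_q$ enumerates multisets of $n_k$ integers in $[\beta_k,\beta_k+p_k]$ by their sum. So (ii) counts rigged configurations in the sense of \cite{KR}, in which the strings of length $k<m$ have riggings at least
\[
\beta_k=ks+\max\{0,k+r_0+1-m\}.
\]
This is a positive model for all partitions, as asked for in \cite{Bi}. When $s=0$, the sum is the fermionic formula of \cite{SS} for Kostka polynomials restricted to level $m-1$ (see also \cite{FJKLM}), and that case of (ii) can be deduced from \cite{Ka}. The new case is $r\ge m$.
\end{Remark}

\sub{3.2}Part (i) will follow from a more precise statement. For a non-empty partition $\xi$ set
\[
\xi^\circ=(\xi_2\ge\xi_3\ge\cdots),\qquad \xi^\bullet=\xi^\circ\cup(\xi_1-1).
\]
To a pair of partitions $\xi,\eta$ we attach a set $\Sigma(\xi,\eta)$ of words in the letters $\circ,\bullet$, and to each word $\sigma$ in this set a partition $\zeta(\sigma)$. If one of $\xi,\eta$ is empty, then $\Sigma(\xi,\eta)$ consists of the empty word, whose partition is the other one of $\xi,\eta$. Otherwise $\Sigma(\xi,\eta)$ consists of the words
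\begin{alignat*}{3}
&{\circ}\sigma,\quad \sigma\in\Sigma(\xi^\circ,\eta^\circ),&\qquad&\text{with}\quad \zeta({\circ}\sigma)=\zeta(\sigma)\cup(\xi_1+\eta_1),\\
&{\bullet}\sigma,\quad \sigma\in\Sigma(\xi^\bullet,\eta^\bullet),&&\text{with}\quad \zeta({\bullet}\sigma)=\zeta(\sigma).
\end{alignat*}
Let $b(\sigma)$ be the number of letters $\bullet$ in $\sigma$. Let $\inv(\sigma)$ be the number of pairs consisting of a letter $\circ$ and a letter $\bullet$ somewhere to its right. An induction on the length of $\sigma\in\Sigma(\xi,\eta)$ gives
\begin{gather}\label{zeta}
\zeta(\sigma)_1\le\xi_1+\eta_1,\qquad |\zeta(\sigma)|=|\xi|+|\eta|-2b(\sigma).
\end{gather}

\begin{Theorem}\label{filt}
The module $V(\xi)\otimes V(\eta)$ has a filtration by submodules whose quotients are the modules $\tau_{\inv(\sigma)}V(\zeta(\sigma))$, one for each $\sigma\in\Sigma(\xi,\eta)$.
\end{Theorem}

For instance, if $\xi=1^a$ and $\eta=1^b$ with $a\ge b$, then all words of length $b$ occur, and $V(2^{b-i}1^{a-b})$ appears with graded multiplicity $\qbinom{b}{i}_q$. A filtration by modules of this form was found in this case in \cite{SK}. In general, Theorem~\ref{filt} and Theorem~\ref{known}(iv) give the following. Together with Theorem~\ref{main}(ii), it determines the multiplicities in a tensor product without any cancellation.

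\begin{Corollary}
For $m\in\bn$ with $m\ge\xi_1+\eta_1$,
\[
[V(\xi)\otimes V(\eta):D(m,r\omega)]_q=\sum_{\sigma\in\Sigma(\xi,\eta)}q^{\inv(\sigma)}[V(\zeta(\sigma)):D(m,r\omega)]_q.
\]
\end{Corollary}

\sub{3.3}The proof uses the Demazure functor and its derived functor, which we now recall. Let
\[
\mathfrak I=\bc x\oplus\bc h\oplus(\mathfrak{sl}_2\otimes t\bc[t]).
\]
By an $\mathfrak I$-module we mean a finite-dimensional graded module on which $h$ is diagonalizable with integer eigenvalues. For $k\in\bz$, let $A(k)$ be the $\mathfrak I$-module obtained from $A$ by adding the scalar $k$ to the action of $h\otimes1$.

Take $K$ large and let $\mathcal G=\mathrm{SL}_2(\bc[t]/t^K)\rtimes\bc^*$, where $\bc^*$ rescales $t$. Let $\mathcal I\subset\mathcal G$ be the preimage of the upper triangular subgroup of $\mathrm{SL}_2(\bc)$, so that $\mathcal G/\mathcal I=\mathbb P^1$. An $\mathfrak I$-module $A$ integrates to $\mathcal I$, with $\bc^*$ acting through the grading. Let $\cL(A)$ be the $\mathcal G$-equivariant vector bundle on $\mathbb P^1$ with fibre $A^*$ at the base point. Then
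\[
\cL(A\otimes B)=\cL(A)\otimes\cL(B),\qquad \cL(A(k))=\cL(A)\otimes\cO(k).
\]
Define graded $\mathfrak{sl}_2[t]$-modules
\[
\cD_i(A)=H^i(\mathbb P^1,\cL(A))^*,\qquad i=0,1.
\]
These functors commute with grade shifts and have the following standard properties (see \cite[Chapters~I.5 and~II.5]{Ja}).
\begin{enumerate}\itemsep=0pt
\item[(D1)] If $0\to A'\to A\to A''\to0$ is exact and $\cD_1(A')=\cD_1(A'')=0$, then $\cD_1(A)=0$ and $0\to\cD_0(A')\to\cD_0(A)\to\cD_0(A'')\to0$ is exact.
\item[(D2)] Evaluation of sections at the base point gives a morphism of $\mathfrak I$-modules $A\to\cD_0(A)$, whose image generates $\cD_0(A)$ over $\mathfrak{sl}_2[t]$.
\item[(D3)] We have
\[
\chgr\cD_0(A)-\chgr\cD_1(A)=\sum_{r,n}\dim A[r]_{n\omega}\,q^r\,\frac{e((n+1)\omega)-e(-(n+1)\omega)}{e(\omega)-e(-\omega)}.
\]
\end{enumerate}

Let $M$ be an $\mathfrak{sl}_2[t]$-module whose weights lie in $(d+2\bz)\omega$. We make the vector space $M$ into an $\mathfrak I$-module $M^{[d]}$ by letting
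\[
x\otimes t^p,\quad h\otimes t^p,\quad y\otimes t^{p+1}\qquad\text{act as}\qquad x\otimes t^{p+1},\quad h\otimes t^p,\quad y\otimes t^p\qquad(p\in\bz_+),
\]
and by giving $M[r]_{(d-2j)\omega}$ the grade $r+j$. The brackets and the grading are respected, and
\begin{gather}\label{twist}
M^{[d+2]}=\tau_1M^{[d]},\qquad (M\otimes M')^{[d+d']}=M^{[d]}\otimes M'^{[d']}.
\end{gather}

\sub{3.4}For $k\ge\xi_1$, the next result is a form of the known construction of fusion products by Demazure functors \cite{FF,N2}. We also need the boundary case $k=\xi_1-1$, and we give a proof which covers both.

\begin{Proposition}\label{add}
Let $k\in\bz_+$ with $k\ge\xi_1-1$, and let $A=V(\xi)^{[|\xi|]}(k)$. Then
\[
\cD_0(A)\cong V(\xi\cup k),\qquad \cD_1(A)=0.
\]
\end{Proposition}

\begin{proof}
Let $v$ be the image of $v_\xi$ in $\cD_0(A)$. The vector $v_\xi$ generates $V(\xi)$ under $y\otimes\bc[t]$, and hence generates $A$ under $\mathfrak I$. So $v$ generates $\cD_0(A)$, by (D2). It has grade zero and satisfies \eqref{hw} for the partition $\xi\cup k$. We claim that
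\begin{gather}\label{claim}
\deg y(w)^rv\le\gamma_r(\xi\cup k)-r,\qquad r\in\bn.
\end{gather}

If $r>k$, then $r\ge\xi_1$, so that $\gamma_r(\xi\cup k)=|\xi|+k$. In this case \eqref{claim} is the first statement of Lemma~\ref{rel}. If $r\le k$, the right-hand side of \eqref{claim} is $\gamma_r(\xi)$. Write $y(w)=y\otimes1+y_+(w)$. The series $y_+(w)$ has coefficients in $\mathfrak I$, and it acts on $A$ as $w\,y(w)$ acts on $V(\xi)$. Lemma~\ref{rel} therefore gives
\[
\deg y_+(w)^iv\le\gamma_i(\xi)\le\gamma_r(\xi),\qquad 0\le i\le r.
\]
Since $y\otimes1$ commutes with $y_+(w)$, the binomial theorem proves \eqref{claim}.

By Lemma~\ref{rel} there is a surjection $V(\xi\cup k)\to\cD_0(A)$. On the other hand, (D3), the symmetry of the weights of $V(\xi)$ and Theorem~\ref{known}(i) give
\[
\dim\cD_0(A)-\dim\cD_1(A)=\sum_n(n+k+1)\dim V(\xi)_{n\omega}=(k+1)\dim V(\xi)=\dim V(\xi\cup k).
\]
Hence the surjection is an isomorphism and $\cD_1(A)=0$.
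\end{proof}

\sub{3.5}The following lemma compares the functor $\cD_0$ with tensor products.

\begin{Lemma}\label{diag}
Let $A,B$ be $\mathfrak I$-modules with $\cD_1(A(-1))=\cD_1(B(-1))=0$. There is an exact sequence of $\mathfrak{sl}_2[t]$-modules
\[
0\to\cD_0(A\otimes B)\to\cD_0(A)\otimes\cD_0(B)\to\cD_0(A(-1))\otimes\cD_0(B(-1))\to0.
\]
\end{Lemma}

\begin{proof}
The group $\mathcal G$ acts on $\mathbb P^1$ and on $\cO(1)$ through $\mathrm{SL}_2(\bc)$. The diagonal $\Delta\subset\mathbb P^1\times\mathbb P^1$ is the zero scheme of the determinant, which is an invariant section of $\cO(1)\boxtimes\cO(1)$. Tensoring the resulting resolution of $\cO_\Delta$ with $\cL(A)\boxtimes\cL(B)$ gives an equivariant exact sequence
\[
0\to\cL(A(-1))\boxtimes\cL(B(-1))\to\cL(A)\boxtimes\cL(B)\to\Delta_*\cL(A\otimes B)\to0.
\]
By the hypothesis and the K\"unneth formula, the first term has vanishing $H^1$. The sequence of global sections is therefore exact, and its dual is the sequence of the lemma.
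\end{proof}

\sub{3.6}We prove Theorem~\ref{filt} by induction on $|\xi|+|\eta|$. If one of the partitions is empty, the corresponding module is trivial and the assertion is clear. Otherwise put
\[
k=\xi_1+\eta_1,\qquad d=|\xi^\circ|+|\eta^\circ|,\qquad M=V(\xi^\circ)\otimes V(\eta^\circ),
\]
and
\[
A=V(\xi^\circ)^{[|\xi^\circ|]}(\xi_1),\qquad B=V(\eta^\circ)^{[|\eta^\circ|]}(\eta_1).
\]
Since $\xi_1-1\ge\xi_2-1$ and $\xi_1-1\ge0$, Proposition~\ref{add} applies to both $A$ and $A(-1)$. It gives
\[
\cD_0(A)\cong V(\xi),\qquad \cD_0(A(-1))\cong V(\xi^\bullet),\qquad \cD_1(A(-1))=0,
\]
and likewise for $B$. By \eqref{twist} we have $A\otimes B=M^{[d]}(k)$. Thus Lemma~\ref{diag} becomes
\begin{gather}\label{ses}
0\to\cD_0\big(M^{[d]}(k)\big)\to V(\xi)\otimes V(\eta)\to V(\xi^\bullet)\otimes V(\eta^\bullet)\to0.
\end{gather}

The inductive hypothesis applies to the last term. Since $\inv({\bullet}\sigma)=\inv(\sigma)$, it supplies the quotients indexed by the words beginning with $\bullet$.

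The inductive hypothesis also applies to $M$. By \eqref{zeta} and \eqref{twist}, it gives a filtration of the $\mathfrak I$-module $M^{[d]}(k)$ with quotients
\[
\tau_{\inv(\sigma)+b(\sigma)}V(\zeta(\sigma))^{[|\zeta(\sigma)|]}(k),\qquad \sigma\in\Sigma(\xi^\circ,\eta^\circ).
\]
Here $\zeta(\sigma)_1\le\xi_2+\eta_2\le k$ and $\inv(\sigma)+b(\sigma)=\inv({\circ}\sigma)$. By Proposition~\ref{add}, the functor $\cD_1$ vanishes on each of these quotients, and $\cD_0$ sends it to $\tau_{\inv({\circ}\sigma)}V(\zeta({\circ}\sigma))$. Repeated use of (D1) shows that the first term of \eqref{ses} is filtered by these modules. This accounts for the words beginning with $\circ$ and proves Theorem~\ref{filt}.

\sub{3.7}We deduce Theorem~\ref{main}(i). Put
\[
V=V(\xi^1)\otimes\cdots\otimes V(\xi^n),\qquad \ell=\sum_i\xi^i_1,\qquad d=\sum_i|\xi^i|.
\]
By Theorem~\ref{filt}, \eqref{zeta} and induction on $n$, the module $V$ is filtered by grade shifts of modules $V(\zeta)$ with $\zeta_1\le\ell$. If $m\ge\ell$, Theorem~\ref{known}(iv) refines this filtration to a Demazure flag of level $m$.

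For the converse we follow \cite[Section~3.7]{CSSW}. The vector $v=v_{\xi^1}\otimes\cdots\otimes v_{\xi^n}$ spans the space of highest weight $d\omega$ in $V$. Theorem~\ref{known}(iii) shows that $(y\otimes t)^{d-\ell+1}v=0$. Suppose that $V$ has a flag of level $m$, and consider the smallest term of the flag which contains $v$. Its quotient by the next term has highest weight $d\omega$. It is therefore $D(m,d\omega)$, and $v$ maps to a non-zero multiple of $w_{d\omega}$. By \eqref{tight} we get $d-\ell\ge d-m$, that is, $m\ge\ell$.

The last assertion of (i) follows from Theorem~\ref{known}(ii).

\section{The operators $T_k$ and graded multiplicities}\label{s4}

In this section we prove parts (ii) and (iii) of Theorem~\ref{main}. The operators used are, up to normalization, the two-variable case of the operators of Jing \cite{Ji} and of Di Francesco and Kedem \cite{DK2}. The relations between them form the quantum $Q$-system of type $A_1$. The idea of evaluating an unrestricted fermionic sum as a matrix element, and of obtaining the restricted sum from a polynomiality property, comes from \cite{DK1}. To reach Demazure modules of arbitrary weight we use a matrix element with two oppositely ordered products of operators, in which negative powers are allowed.

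\sub{4.1}Let $z,u$ be indeterminates and put $E=z^2u$. For $d\in\bz$ let $\cM_d=z^d\,\bz[q,q^{-1}][[u]]$. Let $\cS_d\subset\cM_d$ consist of the elements $z^df(u)$ such that $f$ is a polynomial in $u$ and $u^df(u^{-1})=f(u)$. For $k\in\bz_+$ define $T_k\colon\cM_d\to\cM_{d+k}$ by
\[
T_k\big(z^df(u)\big)=z^{d+k}\,\frac{f(qu)-q^du^{k+1}f(q^{-1}u)}{1-u}.
\]

\begin{Lemma}\label{ops}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The map $T_k$ is bijective. We have $T_kE=qET_k$, $T_0(1)=1$ and $T_k\cS_d\subset\cS_{d+k}$.
\item[$(ii)$] If $k,l\ge j$, then modulo $u^{j+1}$ both $T_kT_l^{-1}$ and $T_l^{-1}T_k$ are multiplication by $z^{k-l}$.
\item[$(iii)$] We have $T_kT_{k+1}=T_{k+1}T_k$. For $k\ge1$ the following holds on $\cM_d$:
\[
T_k^2=T_{k+1}T_{k-1}+q^{d+k}E^k=T_{k-1}T_{k+1}+q^{d+k+1}E^k.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $T_k$ is triangular with respect to the powers of $u$, with diagonal entries $q^i$, and so is bijective. The two identities in (i) follow from the definition. If $z^df\in\cS_d$, then
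\begin{gather}\label{sym}
T_k(z^df)=z^{d+k}\,\frac{f(qu)-u^{d+k+1}f(qu^{-1})}{1-u},
\end{gather}
and this lies in $\cS_{d+k}$. For (ii), note that if $k\ge j$, then modulo $u^{j+1}$ the operator $T_k$ sends $z^df$ to $z^{d+k}f(qu)/(1-u)$.

For (iii), let $F=z^df$. Applying the definition twice gives
\[
\frac{1-u}{z^{d+a+b}}\,T_aT_bF=\frac{f(q^2u)}{1-qu}+\frac{q^{2d-1}u^{a+b+2}f(q^{-2}u)}{1-q^{-1}u}-q^df(u)\left(\frac{(qu)^{b+1}}{1-qu}+\frac{q^bu^{a+1}}{1-q^{-1}u}\right).
\]
The first two terms depend only on $a+b$. Hence, for $a\ge0$ and $b\ge1$,
\[
(T_aT_b-T_{a+1}T_{b-1})F=q^{d+b}z^{a+b}\,\frac{u^b-u^{a+1}}{1-u}\,F.
\]
Now take $(a,b)=(k,k+1)$, $(k,k)$ and $(k-1,k+1)$.
\end{proof}

For a module $M$ with weights in $(d-2\bz_+)\omega$, put
\[
\chi_d(M)=z^d\sum_{r,j}\dim M[r]_{(d-2j)\omega}\,q^ru^j\in\cS_d.
\]
Then $\chi_{d+2}(M)=E\chi_d(M)$. If $\chi_d(M)=z^df$, the right-hand side of (D3) for $A=M^{[d]}(k)$, written in these variables, is \eqref{sym}. Proposition~\ref{add} therefore gives
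\begin{gather}\label{char}
\chi_{|\xi|}(V(\xi))=T_{\xi_1}T_{\xi_2}\cdots(1).
\end{gather}

For $j\in\bz$ and $F=z^{2j-1}f\in\cM_{2j-1}$, let $\pi(F)$ be the coefficient of $u^j$ in $(1-u)f$. If $f=\sum f_iu^i$, then $\pi(F)=f_j-f_{j-1}$, and we read off
\begin{gather}\label{pi}
\pi(EF)=\pi(F),\qquad \pi(T_0F)=q^j\pi(F),\qquad \pi(\cS_{2j-1})=0.
\end{gather}

\sub{4.2}Let $L$ be the group of finitely supported integer sequences $\boa=(a_k)_{k\ge1}$, with standard basis $\boe_k$, and set $\boe_0=0$. Write $\boa\ge0$ if all $a_k\ge0$, and put
\[
|\boa|=\sum_kka_k,\qquad \|\boa\|=\sum_ka_k,\qquad \gamma_k(\boa)=\sum_l\min(k,l)a_l,\qquad \langle\boa,\bob\rangle=\sum_ka_k\gamma_k(\bob).
\]
The elements $\rho_k=2\boe_k-\boe_{k-1}-\boe_{k+1}$, $k\in\bn$, satisfy $\gamma_l(\rho_k)=\delta_{k,l}$. They generate the subgroup $\{\boa:|\boa|=0\}$, since $\boe_k\equiv k\boe_1$ modulo their span. Set
\[
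X(\boa)=\cdots T_3^{a_3}T_2^{a_2}T_1^{a_1}(1)\in\cM_{|\boa|},\qquad Y(\bob)=T_1^{b_1}T_2^{b_2}T_3^{b_3}\cdots.
\]
For $\boa,\bob\in L$ with $|\boa|+|\bob|=2j-1$, define
\begin{gather*}
C(\boa,\bob)=q^{-j\|\bob\|}\,\pi\big(Y(\bob)X(\boa)\big),\\
N(\boa,\bob)=\sum_{\bon\ge0,\ |\bon|=j}q^{\langle\bon,\bon-\bob\rangle}\prod_{k\ge1}\qbinom{p_k+n_k}{n_k}_q,\qquad p_k=\gamma_k(\boa+\bob-2\bon).
\end{gather*}

\begin{Lemma}\label{rec}
For $k\in\bn$, both $Z=C$ and $Z=N$ satisfy
\begin{gather}
Z(\boa,\bob)=Z(\boa-\rho_k,\bob)+q^{\gamma_k(\boa)-k}Z(\boa-2\boe_k,\bob),\label{ra}\\
Z(\boa,\bob)=Z(\boa,\bob-\rho_k)+q^{k-\gamma_k(\bob)}Z(\boa,\bob-2\boe_k).\label{rb}
\end{gather}
\end{Lemma}

\begin{proof}
We begin with $N$. For all $p\in\bz$ and $n\in\bz_+$,
\begin{gather}\label{pascal}
\qbinom{p+n}{n}_q=\qbinom{p-1+n}{n}_q+q^p\qbinom{p+n-1}{n-1}_q=q^n\qbinom{p-1+n}{n}_q+\qbinom{p+n-1}{n-1}_q.
\end{gather}
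Apply these identities to the $k$-th factor. Subtracting $\rho_k$ from $\boa$ or from $\bob$ lowers $p_k$ by one and fixes the other $p_l$. Subtracting $2\boe_k$ from $\boa$ or from $\bob$, while replacing $\bon$ by $\bon'=\bon-\boe_k$, fixes every $p_l$. The first identity in \eqref{pascal} now gives \eqref{ra}, because
\[
\langle\bon,\bon-\bob\rangle+p_k=\langle\bon',\bon'-\bob\rangle+\gamma_k(\boa)-k.
\]
The second gives \eqref{rb}, because
\[
\langle\bon,\bon-\bob\rangle+n_k=\langle\bon,\bon-(\bob-\rho_k)\rangle,\qquad
\langle\bon,\bon-\bob\rangle=\langle\bon',\bon'-(\bob-2\boe_k)\rangle+k-\gamma_k(\bob).
\]

We turn to $C$. In $X(\boa)$ write $T_k^{a_k}=T_k^{a_k-2}T_k^2$. The factor $T_k^2$ acts on $\cM_d$ with $d=\sum_{l<k}la_l$, and we replace it by $T_{k+1}T_{k-1}+q^{d+k}E^k$. The first summand produces $X(\boa-\rho_k)$, since $T_{k+1}$ commutes with $T_k$ and $T_0(1)=1$. In the second, moving $E^k$ to the left contributes $q$ to the power $k(\sum_{l\ge k}a_l-2)$. Thus
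\[
X(\boa)=X(\boa-\rho_k)+q^{\gamma_k(\boa)-k}E^kX(\boa-2\boe_k).
\]
Since $Y(\bob)E=q^{\|\bob\|}EY(\bob)$, equation \eqref{ra} follows from \eqref{pi}.

In $Y(\bob)X(\boa)$ write $T_k^{b_k}=T_k^2T_k^{b_k-2}$. Now $T_k^2$ acts on $\cM_d$ with $d=2j-1-2k-\sum_{l<k}lb_l$, and we replace it by $T_{k-1}T_{k+1}+q^{d+k+1}E^k$. If $k\ge2$, the first summand produces $Y(\bob-\rho_k)X(\boa)$, and $\|\bob-\rho_k\|=\|\bob\|$. If $k=1$, it produces $T_0Y(\bob-\rho_1)X(\boa)$, and $\|\bob-\rho_1\|=\|\bob\|-1$. By \eqref{pi}, its contribution to $C(\boa,\bob)$ is $C(\boa,\bob-\rho_k)$ in both cases. The second summand contributes $C(\boa,\bob-2\boe_k)$ times $q$ to the power
\[
-j\|\bob\|+(d+k+1)+k\sum_{l<k}b_l+(j-k)(\|\bob\|-2)=k-\gamma_k(\bob).
\]
This proves \eqref{rb}.
\end{proof}

\sub{4.3}The recursions reduce the comparison of $C$ and $N$ to a classical identity.

\begin{Proposition}\label{CN}
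We have $C(\boa,\bob)=N(\boa,\bob)$ whenever $|\boa|+|\bob|$ is odd. If moreover $\boa\ge0$ and $\bob\ge0$, then $N(\boa,\bob)=0$.
\end{Proposition}

\begin{proof}
Let $|\boa|+|\bob|=2j-1$. Both sides vanish for $j<0$, and we argue by induction on $j$. The last terms of \eqref{ra} and \eqref{rb} have $j-k$ in place of $j$. Hence the difference $\delta=C(\boa,\bob)-N(\boa,\bob)$ does not change when $\boa$ or $\bob$ is translated by some $\rho_k$. In other words, $\delta$ depends only on $|\boa|$ and $|\bob|$.

For any $\ell\in\bn$ we may therefore compute $\delta$ with
\[
\boa=\ell\boe_1+\boe_{k'}-\boe_{l'},\qquad \bob=\boe_{k''}-\boe_{l''},
\]
where $k',l',k'',l''>j+1$ are chosen to give the prescribed values of $|\boa|$ and $|\bob|$. An induction using \eqref{pascal} shows that $T_1^\ell(1)=z^\ell\sum_i\qbinom{\ell}{i}_qu^i$. By Lemma~\ref{ops}(ii), and since $\gamma_k(\boa)=\ell$ and $\gamma_k(\bob)=0$ for $1\le k\le j$, we get
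\[
\delta=\qbinom{\ell}{j}_q-\qbinom{\ell}{j-1}_q-\sum_{\bon\ge0,\ |\bon|=j}q^{\langle\bon,\bon\rangle}\prod_k\qbinom{\ell-2\gamma_k(\bon)+n_k}{n_k}_q.
\]
The left-hand side is independent of $\ell$. Letting $\ell\to\infty$ in $\bz[[q]]$, and writing $(q)_n=\prod_{i=1}^n(1-q^i)$, we find
\[
\delta=\frac{q^j}{(q)_j}-\sum_{\bon\ge0,\ |\bon|=j}\frac{q^{\langle\bon,\bon\rangle}}{\prod_k(q)_{n_k}}.
\]
The first term is the generating function for partitions with exactly $j$ parts. Put $s_k=n_k+n_{k+1}+\cdots$, so that $\sum s_k=j$ and $\sum s_k^2=\langle\bon,\bon\rangle$. The summand indexed by $\bon$ equals
\[
\frac{q^{\sum_ks_k^2}}{(q)_{s_1}}\prod_k\qbinom{s_k}{s_{k+1}}_q,
\]
which is the generating function for partitions whose successive Durfee squares have sides $s_1,s_2,\dots$ (see \cite{A}). Such a partition has $\sum s_k$ parts. Hence $\delta=0$.

If $\boa,\bob\ge0$, then $Y(\bob)X(\boa)\in\cS_{2j-1}$ by Lemma~\ref{ops}(i), and so $C(\boa,\bob)=0$ by \eqref{pi}.
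\end{proof}

\sub{4.4}We prove Theorem~\ref{main}(iii). Let $a_k$ be the number of parts of $\xi$ equal to $k$. Then $\gamma_k(\boa)=\gamma_k(\xi)$, and $\chi_{|\xi|}(V(\xi))=X(\boa)$ by \eqref{char}. Write
\[
\chgr V(\xi)=\sum_{r'}c_{r'}\chgr D(m,r'\omega),
\]
where $r'\ge0$ and $|\xi|-r'\in2\bz_+$. For $r'=ms'+r_0'$ with $0\le r_0'<m$, put $\boa(r')=s'\boe_m+\boe_{r_0'}$. By Theorem~\ref{known}(ii),
\begin{gather}\label{expand}
X(\boa)=\sum_{r'}c_{r'}E^{(|\xi|-r')/2}X(\boa(r')).
\end{gather}
Fix $r=ms+r_0\ge0$ with $|\xi|-r\in2\bz_+$, and set
\begin{gather}\label{b}
\bob=\boe_{m-1-r_0}-(s+1)\boe_m.
\end{gather}
Then $|\bob|=-r-1$ and $\gamma_k(\bob)=-\beta_k$. So $N(\boa,\bob)$ is the inner sum in Theorem~\ref{main}(iii). From \eqref{expand}, \eqref{pi} and $Y(\bob)E=q^{\|\bob\|}EY(\bob)$ we get
\[
C(\boa,\bob)=\sum_{r'}c_{r'}C(\boa(r'),\bob).
\]
In view of Proposition~\ref{CN}, it remains to show that $C(\boa(r'),\bob)=\delta_{r,r'}$.

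The value of $j$ for the pair $(\boa(r'),\bob)$ is $j'=(r'-r)/2$. Hence $C(\boa(r'),\bob)=N(\boa(r'),\bob)$ is $0$ if $r'<r$ and $1$ if $r'=r$. Suppose that $r'>r$. Then $C(\boa(r'),\bob)$ is a power of $q$ times
\begin{gather}\label{pair}
\pi\big(T_{m-1-r_0}T_m^{s'-s-1}T_{r_0'}(1)\big);
\end{gather}
when $r_0=m-1$ we have used \eqref{pi} to insert $T_0$. If $s'>s$, the argument of $\pi$ lies in $\cS_{2j'-1}$, and \eqref{pair} vanishes. If $s'=s$, then $r_0'=r_0+2j'\le m-1$, so that $j'\le m-1-r_0$. By Lemma~\ref{ops}(ii), the factor $T_{m-1-r_0}T_m^{-1}$ may then be replaced by a power of $z$. Thus \eqref{pair} is the coefficient of $u^{j'}$ in $1-u^{r_0'+1}$, which is zero because $0<j'\le r_0'$. This proves part (iii).

\begin{Remark}
We have shown that, up to a power of $q$, the coefficient $c_r$ is
\[
\pi\big(T_{m-1-r_0}T_m^{-s-1}T_{\xi_1}T_{\xi_2}\cdots(1)\big).
\]
At $q=1$, each $T_k$ is multiplication by $z^k(1+u+\cdots+u^k)$. So this is a graded version of the formula of \cite{Bi} by quotients of Chebyshev polynomials.
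\end{Remark}

\sub{4.5}We prove Theorem~\ref{main}(ii). We first make an observation about an arbitrary sum $N(\boa,\bob)$.
\begin{enumerate}
\item[$(*)$] If $\boa+\bob$ is supported in $[1,m]$, then only those $\bon$ supported in $[1,m-1]$ contribute to $N(\boa,\bob)$, and for these $p_m=-1$.
\end{enumerate}
Indeed, if $l\ge m$ and $\bon$ is supported in $[1,l]$, then $p_l=|\boa|+|\bob|-2|\bon|=-1$. So the $l$-th binomial coefficient vanishes when $n_l>0$.

Now let $m\ge\xi_1$. Both sides of (ii) vanish unless $|\xi|-r\in2\bz_+$, so assume this, and take $\boa$ and $\bob$ as in 4.4. By part (iii), the multiplicity is $N(\boa,\bob)$, and $(*)$ applies. We must show that the terms with $p_k<0$ for some $k\le m-1$ add up to zero.

Group these terms according to the largest such $k$ and the tail $\bon''=\sum_{l>k}n_l\boe_l$. Write $\bon=\bon'+\bon''$ and $j'=j-|\bon''|$. For $l\ge k$, the number $p_l$ depends on $\bon'$ only through $|\bon'|=j'$. So within one group, $\bon'$ runs over all non-negative sequences supported in $[1,k]$ with $|\bon'|=j'$, while the numbers $p_k\le-1$ and $p_{k+1}\ge-1$ stay fixed. Set
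\[
\bob'=\sum_{l<k}b_l\boe_l,\qquad \boa'=\sum_{l<k}a_l\boe_l+(a_k+b_k+p_{k+1}+1)\boe_k-(p_k+1)\boe_{k+1}.
\]
By \eqref{b} we have $b_l\ge0$ for $l<m$. Hence $\boa'\ge0$ and $\bob'\ge0$.

The sequence $\boa'+\bob'-2\bon'$ is obtained from $\boa+\bob-2\bon$ by replacing
\[
\bov=\sum_{l>k}(a_l+b_l-2n_l)\boe_l\qquad\text{with}\qquad \bov'=(p_{k+1}+1)\boe_k-(p_k+1)\boe_{k+1}.
\]
Both are supported in $[k,\infty)$, and $\|\bov\|=p_{k+1}-p_k=\|\bov'\|$. Therefore
\[
\gamma_l(\boa'+\bob'-2\bon')=p_l\quad(l\le k),\qquad \gamma_{k+1}(\boa'+\bob'-2\bon')=p_k-(p_k+1)=-1.
\]
The last equality says that $|\boa'|+|\bob'|=2j'-1$. Next, $2\bon''-\bob+\bob'$ is supported in $[k,\infty)$, so that
\[
\langle\bon,\bon-\bob\rangle-\langle\bon',\bon'-\bob'\rangle=j'\,\|2\bon''-\bob+\bob'\|+\langle\bon'',\bon''-\bob\rangle
\]
is constant on the group. The binomial coefficients with index $l>k$ are also constant on it. Applying $(*)$ to $(\boa',\bob')$, with $k+1$ in place of $m$, we conclude that the sum over the group is a multiple of $N(\boa',\bob')$. This is zero by Proposition~\ref{CN}, and the proof of Theorem~\ref{main} is complete.

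\section{Lie algebras of higher rank}\label{s5}

We now let $\mathfrak g$ be any simple Lie algebra of rank at least two, and show that the last assertion of Theorem~\ref{main}(i) has no analogue for $\mathfrak g$.

\sub{5.1}Choose adjacent nodes $i,j$ of the Dynkin diagram. For each node $k$ put $\varpi_k=d_{\alpha_k}\omega_k$, so that $(\varpi_k,\alpha_l)=\delta_{k,l}$.

\begin{Theorem}\label{rank}
Let $\ell,\ell'\in\bn$, and set
\[
\lambda=(\ell+1)\varpi_i+(\ell-1)\varpi_j,\qquad \mu=(\ell'-1)\varpi_i+(\ell'+1)\varpi_j.
\]
Then $V=D(\ell,\lambda)\otimes D(\ell',\mu)$ has no Demazure flag of level $\ell+\ell'$.
\end{Theorem}

The smallest example is $D(1,2\omega_1)\otimes D(1,2\omega_2)$ for $\mathfrak{sl}_3$, a tensor product of two local Weyl modules.

\sub{5.2}For the proof, put $\theta=\alpha_i+\alpha_j\in R^+$ and $\nu=\lambda+\mu=(\ell+\ell')(\varpi_i+\varpi_j)$. We count the vectors of weight $\nu-\theta$ and grade two in two ways. By \eqref{dem} and \eqref{tight}, in any module $D(m,\kappa)$ we have
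\begin{gather}\label{nonzero}
(x_\alpha^-\otimes t^p)w_\kappa\ne0\iff(\kappa,\alpha)>mp.
\end{gather}

Consider $D(\ell,\lambda)$. By \eqref{nonzero}, the weight $\lambda-\alpha_i$ occurs once in each of the grades $0$ and $1$, and in no other grade. The weight $\lambda-\alpha_j$ occurs at most in grade $0$. The space of weight $\lambda-\theta$ and grade two is spanned by
\[
(x_\theta^-\otimes t^2)w_\lambda,\qquad (x_{\alpha_i}^-\otimes t^{2-p})(x_{\alpha_j}^-\otimes t^p)w_\lambda,\qquad p=0,1,2.
\]
The first vector vanishes since $(\lambda,\theta)=2\ell$. Those with $p\ge1$ vanish since $(\lambda,\alpha_j)<\ell$. The one with $p=0$ is a linear combination of the first vector and of $x_{\alpha_j}^-(x_{\alpha_i}^-\otimes t^2)w_\lambda=0$. So this space is zero. The same statements hold for $D(\ell',\mu)$ with $i$ and $j$ interchanged. It follows that
\begin{gather}\label{count}
V[1]_{\nu-\alpha_i}\ne0,\qquad V[1]_{\nu-\alpha_j}\ne0,\qquad \dim V[2]_{\nu-\theta}=1,
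\end{gather}
the last space being spanned by $(x_{\alpha_i}^-\otimes t)w_\lambda\otimes(x_{\alpha_j}^-\otimes t)w_\mu$.

Suppose that $V$ has a flag of level $m=\ell+\ell'$. By \eqref{count}, some quotient $\tau_sD(m,\kappa)$ contains a non-zero vector of weight $\nu-\alpha_i$ and grade one. All weights of $V$ are at most $\nu$, so $\kappa$ is $\nu$ or $\nu-\alpha_i$. If $\kappa=\nu$, then $s=0$, because $V_\nu$ lies in grade zero. But $D(m,\nu)[1]_{\nu-\alpha_i}=0$ by \eqref{nonzero}, since $(\nu,\alpha_i)=m$. Hence $\tau_1D(m,\nu-\alpha_i)$ occurs in the flag, and by symmetry so does $\tau_1D(m,\nu-\alpha_j)$. Finally,
\[
(\nu-\alpha_i,\alpha_j)=(\nu-\alpha_j,\alpha_i)=m-(\alpha_i,\alpha_j)>m.
\]
By \eqref{nonzero}, each of these two quotients contains a non-zero vector of weight $\nu-\theta$ and grade two. Thus $\dim V[2]_{\nu-\theta}\ge2$, which contradicts \eqref{count} and proves Theorem~\ref{rank}.

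\sub{5.3}Combining Theorem~\ref{main}(i) with Theorem~\ref{rank}, we obtain the following.

\begin{Corollary}
Let $\mathfrak g$ be a simple Lie algebra and let $\ell,\ell'\in\bn$. The modules $D(\ell,\lambda)\otimes D(\ell',\mu)$ have Demazure flags of level $\ell+\ell'$ for all $\lambda,\mu\in P^+$ if and only if $\mathfrak g\cong\mathfrak{sl}_2$.
\end{Corollary}

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{A} Andrews G.E., Partitions and Durfee dissection, {\it Amer. J. Math.} {\bf 101} (1979), 735--742.

\bibitem{Bi} Biswal R., Graded characters, Demazure multiplicities, and Chebyshev polynomials, arXiv:2604.17437.

\bibitem{BCSV} Biswal R., Chari V., Schneider L., Viswanath S., Demazure flags, Chebyshev polynomials, partial and mock theta functions, {\it J. Combin. Theory Ser.~A} {\bf 140} (2016), 38--75, arXiv:1502.05322.

\bibitem{BK} Biswal R., Kus D., A combinatorial formula for graded multiplicities in excellent filtrations, {\it Transform. Groups} {\bf 26} (2021), 81--114, arXiv:1712.02667.

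\bibitem{BOZ} Biswal R., Ono K., Zhang J., Chebyshev quotients, Demazure multiplicities, and Dyck-path models, arXiv:2604.25246.

\bibitem{Bl} Blanton D., On tensor products of Demazure modules for $\mathfrak{sl}_2[t]$, Ph.D. Thesis, University of California, Riverside, 2017.

\bibitem{CSSW} Chari V., Schneider L., Shereen P., Wand J., Modules with Demazure flags and character formulae, {\it SIGMA} {\bf 10} (2014), 032, 16~pages, arXiv:1310.5191.

\bibitem{CV} Chari V., Venkatesh R., Demazure modules, fusion products and $Q$-systems, {\it Comm. Math. Phys.} {\bf 333} (2015), 799--830.

\bibitem{DK1} Di Francesco P., Kedem R., Quantum cluster algebras and fusion products, {\it Int. Math. Res. Not.} (2014), 2593--2642, arXiv:1109.6261.

\bibitem{DK2} Di Francesco P., Kedem R., Difference equations for graded characters from quantum cluster algebra, {\it Transform. Groups} {\bf 23} (2018), 391--424, arXiv:1505.01657.

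\bibitem{FF} Feigin B., Feigin E., Schubert varieties and the fusion products, arXiv:math/0305437.

\bibitem{FJKLM} Feigin B., Jimbo M., Kedem R., Loktev S., Miwa T., Spaces of coinvariants and fusion product~I. From equivalence theorem to Kostka polynomials, arXiv:math/0205324.

\bibitem{FL} Feigin B., Loktev S., On generalized Kostka polynomials and the quantum Verlinde rule, {\it Amer. Math. Soc. Transl. Ser.~2} {\bf 194} (1999), 61--79.

\bibitem{FoL} Fourier G., Littelmann P., Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, {\it Adv. Math.} {\bf 211} (2007), 566--593.

\bibitem{Ja} Jantzen J.C., Representations of algebraic groups, 2nd ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem{Ji} Jing N., Vertex operators and Hall--Littlewood symmetric functions, {\it Adv. Math.} {\bf 87} (1991), 226--248.

\bibitem{Jo} Joseph A., Modules with a Demazure flag, in Studies in Lie Theory, {\it Progr. Math.}, Vol.~243, Birkh\"auser, Boston, 2006, 131--169.

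\bibitem{Ka} Kato S., Higher level BGG reciprocity for current algebras, arXiv:2207.07447.

\bibitem{KR} Kirillov A.N., Reshetikhin N.Yu., The Bethe ansatz and the combinatorics of Young tableaux, {\it J.~Soviet Math.} {\bf 41} (1988), 925--955.

\bibitem{N1} Naoi K., Weyl modules, Demazure modules and finite-dimensional representations of current algebras, {\it Adv. Math.} {\bf 229} (2012), 875--934.

\bibitem{N2} Naoi K., Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture, {\it Adv. Math.} {\bf 231} (2012), 1546--1571.

\bibitem{SS} Schilling A., Shimozono M., Fermionic formulas for level-restricted generalized Kostka polynomials and coset branching functions, {\it Comm. Math. Phys.} {\bf 220} (2001), 105--164, arXiv:math/0001114.

\bibitem{SK} Setia D., Khandai T., Demazure filtrations of tensor product modules and character formula, arXiv:2309.14144.

\bibitem{SRK} Setia D., Rani S., Khandai T., Filtration of tensor product of local Weyl modules for $\mathfrak{sl}_{n+1}[t]$, arXiv:2405.11944.

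\end{thebibliography}

\end{document}
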